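\documentclass[11pt,fleqn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\def\ep{\varepsilon}
\def\bc{\boldsymbol{c}}
\def\bone{\mathbf{1}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\calD{\mathcal{D}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\DeclareMathOperator*{\osc}{osc}

\title{A Cram\'er-type theorem for the stationary tail probabilities in an arbitrary direction in a multidimensional QBD process in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

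\begin{abstract}
We consider a discrete-time quasi-birth-and-death process (QBD process for short) on $\mathbb{Z}_+^d\times S_0$ whose mean drift is of a small order $\ep$. We bound the \textit{relative} error made when its stationary distribution is replaced with that of a reflecting Brownian motion. In every dimension, in an arbitrary direction and at every level $k$, the logarithm of the ratio of the two tail probabilities is $O(\ep^{\kappa_0}+\ep^{1+\kappa_1}k)$ for some $\kappa_0,\kappa_1>0$. The same bound holds for individual stationary probabilities away from the boundary. For two-dimensional QBD processes, and for generalized Jackson networks with any number of nodes, Markovian arrivals and phase-type services, we obtain $\kappa_1=1$. The Brownian approximation of these models is therefore asymptotically exact for $k=o(\ep^{-2})$, that is, down to probabilities of size $e^{-o(1/\ep)}$. This range cannot be enlarged. For general three-dimensional models, we show that the best value of $\kappa_1$ can be arbitrarily close to zero.

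\smallskip
\textit{Keywords}: quasi-birth-and-death process, generalized Jackson network, stationary distribution, tail asymptotics, heavy traffic, reflecting Brownian motion, Cram\'er-type moderate deviations
\end{abstract}

%
\section{Introduction} \label{sec:intro}

This paper is concerned with a discrete-time $d$-dimensional quasi-birth-and-death process (QBD process for short) $\{Y_n\}=\{(X_n,J_n)\}$ on $\mathbb{Z}_+^d\times S_0$, where $d\ge2$ and $S_0$ is finite. The level $X_n$ is a skip-free reflecting random walk. Its transition probabilities depend on the phase $J_n$ and on the face of the orthant that contains $X_n$. The standard example is a generalized Jackson network with Markovian arrival processes and phase-type services.

Let $(\nu_{(x,j)})$ be the stationary distribution and $X$ the stationary level. The quantities of interest are small probabilities such as $\nu_{(k\bc,j)}$ and $\Pr(\bc\cdot X>k)$, where $\bc$ is a direction vector. Two kinds of approximation are in use. The first fixes the model and lets $k\to\infty$; see the survey of Miyazawa \cite{Miyazawa11}. For $d=2$, the coordinate directions were treated in \cite{Ozawa13,Ozawa18}. For $\bc\in\mathbb{N}^2$, Ozawa \cite{Ozawa22,Ozawa23} extended a theorem of Malyshev \cite{Malyshev73} by showing that $\nu_{(k\bc,j)}$ is asymptotic to a constant times $e^{-\xi_{\bc}k}$ or $k^{-1/2}e^{-\xi_{\bc}k}$. The constant depends on unknown boundary probabilities, and the result does not say how large $k$ must be when the load is close to its critical value.

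The second approximation lets the mean drift be of order $\ep\to0$. It replaces the law of $\ep X$ with the stationary distribution $\Pi$ of a semimartingale reflecting Brownian motion (SRBM for short). For generalized Jackson networks, the process limit is due to Reiman \cite{Reiman84}, and weak convergence of the stationary distributions was proved in \cite{Gamarnik06,Budhiraja09,BDM17}. For $d=2$, the transform of $\Pi$ is known explicitly \cite{FR19} and its tail has been studied in detail \cite{Dai11,FK17}. Weak convergence, however, does not connect that tail with the tail of the queue once $\ep k\to\infty$. Even an absolute error of order $\ep$ would only reach levels of order $\ep^{-1}\log(1/\ep)$. At higher levels, the results for networks that we know of are logarithmic \cite{Puhalskii99,Majewski06,Puhalskii}. Bounds on the relative error, which are said to be of Cram\'er type, are available for one-dimensional models \cite{Siegmund79,Blanchet06,BDF24}. Apart from explicitly solvable cases, we know of none where the limit is a multidimensional SRBM.

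We prove such a bound in every dimension and at all levels, see Theorem \ref{th:main}. For two-dimensional QBD processes and for generalized Jackson networks of any size, it reads
\begin{align*}
&\Pr(\bc\cdot X>k)=\Pi(\{z:\bc\cdot z>\ep k\})\,\exp O(\ep^{\kappa_0}+\ep^2k),\quad k\ge0,\\
&\nu_{(k\bc,j)}=\ep^d\,\pi_j\,p(\ep k\bc)\,\exp O(\ep^{\kappa_0}+\ep^2k),\quad k\ge\ep^{-1},\ \bc\in\mathbb{N}^d,
\end{align*}
where $\kappa_0>0$, $p$ is the density of $\Pi$ and $\pi$ is the stationary phase distribution in the interior. The term $\ep^2k$ is already present for $M/M/1$ queues. For general QBD processes it has to be replaced with $\ep^{1+\kappa_1}k$, and Proposition \ref{pr:example} shows that no $\kappa_1>0$ works for all three-dimensional models.

Several tools in the proof come from earlier work. Testing the stationary equation against solutions of a Poisson equation for the diffusion is the approach of \cite{Gurvich14,Braverman17}. Here those solutions are not smooth where facets meet. We handle this with homogeneous harmonic functions in cones, obtained from the Krein--Rutman theorem as in \cite{Kwon91,Taylor93}, and with a blow-up argument of the kind in \cite{Simon97}. The contraction of synchronously coupled SRBMs is used as in \cite{BC20,BB20}. Averaged reflection vectors appear in \cite{daCosta23}, and the proof of our Harnack inequality follows the pattern of Krylov and Safonov. To pass from absolute to relative errors, we perturb the Poisson equation by a small discount rate of either sign.

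Section \ref{sec:main} contains the model and the results, and Section \ref{sec:prelim} collects properties of the SRBM and of the G-matrix. The results are proved in Section \ref{sec:proof}, and Section \ref{sec:remark} lists what remains open. One lemma is proved in Appendix \ref{sec:app}.

%
\section{Model description and main results} \label{sec:main}

\subsection{Model description}

Let $D=\{1,\dots,d\}$ and $K(x)=\{i\in D:x_i=0\}$. We consider a family of QBD processes indexed by a small parameter $\ep\ge0$. The transition probability block from level $x$ to level $x+l$ is $A^{K(x)}_l(\ep)$, where $l\in\{-1,0,1\}^d$, and $A^K_l(\ep)=O$ if $l_i=-1$ for some $i\in K$. Our superscript lists the vanishing coordinates, whereas that of \cite{Ozawa23} lists the positive ones.

For $K\subset D$, let $E^K=\{z\in\mathbb{R}^d:z_i\ge0\mbox{ for }i\in K\}$. Its subset $\{z_i=0\}$, $i\in K$, is called facet $i$. The induced process $\{Y^K_n\}=\{(X^K_n,J^K_n)\}$ is the Markov chain on $(\mathbb{Z}^d\cap E^K)\times S_0$ with blocks $A^{K(x)\cap K}_l(\ep)$. Thus $Y^D=Y$, and $Y^\emptyset$ is a Markov additive process. The three assumptions below are in force throughout.

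\begin{assumption} \label{as:irreducible}
$A^K_l(\ep)=A^K_l(0)+O(\ep)$ for all $K$ and $l$. For $\ep=0$, every $Y^K$ is irreducible.
\end{assumption}

The processes $Y^K$ are then irreducible for small $\ep$ as well. Let $\pi(\ep)$ be the stationary vector of $\sum_lA^\emptyset_l(\ep)$, and put $\pi=\pi(0)$. The mean drift is $a(\ep)=\sum_l(\pi(\ep)A^\emptyset_l(\ep)\bone)\,l$, where $\bone$ is a vector of ones.

\begin{assumption} \label{as:drift}
$a(\ep)=\ep\mu+O(\ep^2)$ for some $\mu\in\mathbb{R}^d$.
\end{assumption}

Next, we define the data of the SRBM. For a function $b_\ep:S_0\to\mathbb{R}^d$, put
\[
m^K_\ep(j)=\sum_{l,j'}[A^K_l(\ep)]_{j,j'}\,\bigl(l+b_\ep(j')-b_\ep(j)\bigr).
\]
We choose the unique $b_\ep$ with $m^\emptyset_\ep(j)=a(\ep)$ for all $j$ and $\sum_j\pi_j(\ep)b_\ep(j)=0$. Then $b_\ep=b_0+O(\ep)$. The covariance matrix is
\[
\Sigma=\sum_j\pi_j\Sigma(j),\quad
\Sigma(j)=\sum_{l,j'}[A^\emptyset_l(0)]_{j,j'}\,(l+b_0(j')-b_0(j))(l+b_0(j')-b_0(j))^\top .
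\]
It is positive definite because $Y^\emptyset$ is irreducible. For $i\in D$, let $G_i$ be the G-matrix in the $i$-th coordinate for $\ep=0$, that is, the minimal nonnegative solution of $G=\sum_lA^\emptyset_l(0)G^{l_i+1}$. The chain $(X^\emptyset_{i,n},J^\emptyset_n)$ has zero drift and is recurrent, so $G_i$ is stochastic. The phases of $Y^{\{i\}}$ at its successive visits to facet $i$ have the irreducible transition matrix $U_i=\sum_lA^{\{i\}}_l(0)G_i^{l_i}$. Denote its stationary vector by $\pi^i$. The reflection matrix $R$ has the columns
\[
R_i=\sum_j\pi^i_j\,m^{\{i\}}_0(j),\quad i\in D.
\]
The SRBM with data $(\mu,\Sigma,R)$ is the process in $\mathbb{R}_+^d$ given by
\begin{equation}
Z_t=Z_0+W_t+\mu t+\sum_{i\in D}R_iL_{i,t}. \label{eq:srbm}
\end{equation}
Here $W$ is a Brownian motion with covariance matrix $\Sigma$, and $L_i$ is continuous and nondecreasing, starts at zero and increases only when $Z_i=0$. A fluid path is a solution of \eqref{eq:srbm} with $W=0$. The matrix $R$ is completely-S if every principal submatrix $R_{KK}$ satisfies $R_{KK}v>0$ for some $v>0$.

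\begin{assumption} \label{as:stable}
$R$ is completely-S, and every fluid path converges to the origin.
\end{assumption}

The first condition is necessary and sufficient for the SRBM to exist \cite{Reiman88,Taylor93}. The second ensures that it has a unique stationary distribution $\Pi$ \cite{Dupuis94}. Both hold if $R^{-1}\mu<0$ and $R$ is an M-matrix, meaning that its off-diagonal entries are nonpositive and $R^{-1}\ge O$; see \cite{Chen96}.

The distribution $\Pi$ does not charge the boundary. In the interior, its density $p$ is a positive solution of $\calL^*p=0$, where $\calL=\frac12\nabla\cdot\Sigma\nabla+\mu\cdot\nabla$. By the interior Harnack inequality and gradient estimate, for each $\delta>0$,
\begin{equation}
|\nabla\log p(z)|\le C_\delta\quad\mbox{and}\quad|\log p(z)|\le C_\delta(1+|z|)\quad\mbox{if }\min_iz_i\ge\delta. \label{eq:logp}
\end{equation}
Averaging the transition matrix with the identity halves $\mu$, $\Sigma$ and $R$, and changes neither $(\nu_{(x,j)})$ nor $\Pi$. We may therefore assume that $Y^\emptyset$ is aperiodic for $\ep=0$.

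We say that the family is \textit{of network type} if $R$ is an M-matrix and
\begin{equation}
m^K_\ep(j)-a(\ep)\in\mathrm{span}\{R_i:i\in K\}\quad\mbox{for all $K$, $j$ and $\ep$}. \label{eq:network}
\end{equation}
Condition \eqref{eq:network} says that the process is not pushed in a new direction where several facets meet.

\subsection{Main results}

We call $\calS$ a \textit{tail set} if
\[
\calS=\{z\in\mathbb{R}_+^d:\bc_i\cdot z>t_i\mbox{ for }i=1,\dots,d\},
\]
where $t_i\in\mathbb{R}$ and the $\bc_i$ are nonnegative vectors with $\bc_i\cdot\bone=1$, not necessarily distinct. This covers the tail of $\bc\cdot X$ for every nonzero $\bc\ge0$, as well as the joint tail $\{X>k\bc\}$.

\begin{theorem} \label{th:main}
There exist $\kappa_0,\kappa_1\in(0,1]$ with the following property. For each $\delta_0\in(0,1)$ there are $\ep_0>0$ and $C<\infty$ such that, for $0<\ep\le\ep_0$, the QBD process is positive recurrent and satisfies (i) and (ii).
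\begin{itemize}
\item[(i)] For every tail set $\calS$,
\begin{equation}
\Bigl|\log\frac{\Pr(\ep X\in\calS)}{\Pi(\calS)}\Bigr|\le C\bigl(\ep^{\kappa_0}+\ep^{\kappa_1}|\log\Pi(\calS)|\bigr). \label{eq:main_tail}
\end{equation}
\item[(ii)] For every state $(x,j)$ with $\min_ix_i\ge\delta_0/\ep$,
\begin{equation}
\Bigl|\log\frac{\nu_{(x,j)}}{\ep^d\pi_j\,p(\ep x)}\Bigr|\le C\bigl(\ep^{\kappa_0}+\ep^{1+\kappa_1}|x|\bigr). \label{eq:main_local}
\end{equation}
\end{itemize}
If $d=2$ or the family is of network type, we can take $\kappa_1=1$.
\end{theorem}

By \eqref{eq:logp}, $|\log\Pi(\calS)|\le C(1+\max_it_i^+)$. Hence, for $\kappa_1=1$, the theorem gives the two formulas of Section \ref{sec:intro}.

The main application is to the following network. There are $d$ single-server FIFO nodes. Customers arrive according to independent irreducible Markovian arrival processes and can reach every node. Service times have phase-type distributions with irreducible representations, and the routing matrix $P$ has spectral radius less than one. For $\ep=0$ every traffic intensity is one. For $\ep>0$, server $i$ works at speed $1+\ep\beta_i$, where $\beta_i>0$.

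\begin{corollary} \label{co:jackson}
The stationary queue length vector of this generalized Jackson network satisfies \eqref{eq:main_tail} and \eqref{eq:main_local} with $\kappa_1=1$.
\end{corollary}

Letting $k\to\infty$ first, we also find that the heavy traffic limit commutes with taking the decay rate.

\begin{corollary} \label{co:decay}
Let $\bc\in\mathbb{N}^d$. Suppose that $\xi_{\bc}(\ep)=-\lim_kk^{-1}\log\nu_{(k\bc,j)}$ exists for all small $\ep>0$, as it does in the setting of \cite{Ozawa22,Ozawa23}. Then $I(\bc)=-\lim_{t\to\infty}t^{-1}\log p(t\bc)$ exists, and $\xi_{\bc}(\ep)=\ep I(\bc)+O(\ep^{1+\kappa_1})$.
\end{corollary}

\begin{remark}
For independent $M/M/1$ queues with traffic intensity $(1+\ep)^{-1}$, we have $\Pr(X_1\ge k)=e^{-\ep k}\exp(\ep^2k/2+O(\ep^3k))$, while $\Pi(z_1>t)=e^{-t}$. The range $k=o(\ep^{-2})$ in which the ratio tends to one is therefore the largest possible.
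\end{remark}

The last assertion of Theorem \ref{th:main} does not extend to all models with $d\ge3$.

\begin{proposition} \label{pr:example}
For every $\kappa'>0$, there is a family with $d=3$, a single phase and a diagonal matrix $R$ that satisfies Assumptions \ref{as:irreducible}--\ref{as:stable} and for which \eqref{eq:main_tail} is false with $\kappa_1=\kappa'$, whatever the values of $\kappa_0$, $\ep_0$ and $C$.
\end{proposition}

%
\section{Preliminaries} \label{sec:prelim}

We use the norm $|z|=\max_i|z_i|$ and, in $E^K$, the balls $B(z,r)=\{z'\in E^K:|z'-z|<r\}$. The letters $c$ and $C$ denote positive constants that do not depend on $\ep$ and may change from line to line.

\subsection{Local properties of the SRBM}

Let $Z^K$ be the process in $E^K$ given by \eqref{eq:srbm} with the sum restricted to $i\in K$. By \cite{Taylor93,Dai95}, it exists, is unique in law and is strong Markov. Its law is weakly continuous in the starting point, and it spends zero time on the boundary. The transpose of a completely-S matrix is completely-S \cite{Reiman88}.

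We often drop the superscript $K$, and we denote by $T_U$ the exit time from $U$. If a ball misses facet $i\in K$, then $Z^K$ and $Z^{K\setminus\{i\}}$ have the same law until they leave it. The same is true of the induced processes. Rescaling a ball of radius $r$ to radius one turns the drift $\mu$ into $r\mu$. The constants in this section are uniform over the drifts $t\mu$, $0\le t\le1$. For zero drift, the upper bounds on $r$ can be dropped.

\begin{lemma} \label{le:hit}
\begin{itemize}
\item[(i)] For $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. Suppose that $r\le1/\delta$ and that $B(z,r)$ contains the cube $\{w'\in\mathbb{R}^d:|w'-w|<\delta r\}$. Then, with probability at least $c_\delta$, the process started at $z$ enters $B(w,\delta r/2)$ before time $r^2$ and before leaving $B(z,r)$.
\item[(ii)] Uniformly in $z$ and $r\le1$, $\Pr_z(T_{B(z,r)}\le tr^2)\to0$ as $t\to0$. Moreover, $\E_{z'}T_{B(z,r)}^2\le Cr^4$ for $z'\in B(z,r)$.
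\item[(iii)] Let $\E^0$ refer to zero drift. If $F$ depends only on the path up to $T_{B(z,r)}$, $r\le1$, then $|\E_{z'}F-\E^0_{z'}F|\le Cr(\E_{z'}F^2+\E^0_{z'}F^2)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling and Girsanov's theorem, it is enough to prove (i) and the first part of (ii) for $r=1$ and zero drift. Translating in the coordinates whose facets are far away, we may confine $z$ to a compact set. The laws of the process then form a tight family, which gives the first part of (ii).

For fixed $(z,w)$, consider the event that $|Z_t-w|<\delta/4$ and $\max_{t'\le t}|Z_{t'}-z|<1-\delta/4$ for some $t<1$. It has positive probability, since the process immediately visits the interior, where it is a Brownian motion. The event is open in path space, so its probability is bounded below for starting points near $z$. It implies the event in (i) for all pairs near $(z,w)$. Compactness gives (i).

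Apply (i) at $z'$ with radius $5r$ and $w=z'+3r\bone$. This shows that $T_{B(z,r)}/r^2$ has a geometric tail, and (ii) follows. By Girsanov's theorem, the relative entropy of the two laws in (iii) is at most $C\E_{z'}T_{B(z,r)}\le Cr^2$. It dominates the squared Hellinger distance, and the Cauchy--Schwarz inequality gives (iii).
\end{proof}

Let $u$ and $f$ be locally bounded Borel functions on a relatively open set $U\subset E^K$. We call $u$ a \textit{solution in $U$ with source $f$} if
\[
u(z)=\E_z\Bigl[u(Z_T)+\int_0^Tf(Z_t)\,dt\Bigr]
\]
for all $z\in U$ and all stopping times $T$ bounded by the exit time from a relatively compact open subset of $U$. If $f=0$, we call $u$ \textit{harmonic}. In the interior, a solution satisfies $\calL u=-f$ in the sense of distributions. For bounded $U$ and $f$, the \textit{potential} $\E_z\int_0^{T_U}f(Z_t)\,dt$ is a solution with source $f$. For continuous functions, being a solution is a local property.

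\begin{lemma} \label{le:harnack}
There is $\gamma_0\in(0,1)$ such that every solution $u$ in $B(z,r)$, $r\le1$, with source $f$ satisfies the following.
\begin{itemize}
\item[(i)] $\osc_{B(z,r')}u\le C(r'/r)^{\gamma_0}(\osc_{B(z,r)}u+r^2\sup|f|)$ for $r'\le r$.
\item[(ii)] If $u\ge0$ and $|f|\le\Lambda u$, then $\sup_{B(z,r/4)}u\le C_\Lambda\inf_{B(z,r/4)}u$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w=z+\frac r4\bone$. By Lemma \ref{le:hit}(i), from any point of $B(z,r/4)$ the process enters $B(w,r/16)$, before time $r^2$ and before leaving $B(z,r)$, with probability at least $c$. If $u\ge0$ is harmonic, the interior Harnack inequality \cite[Theorem 8.20]{GT01} therefore gives
\begin{equation}
\inf_{B(z,r/4)}u\ge c\,u(w). \label{eq:weak}
\end{equation}
Applying this to $u-\inf u$ and $\sup u-u$, we see that the oscillation decreases by a fixed factor when the radius is divided by four. This proves (i) for $f=0$. In general, subtract the potential of $f$, which is at most $Cr^2\sup|f|$. In particular, solutions are continuous.

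Under the hypotheses of (ii), $e^{-\Lambda t}u(Z_t)$ is a local supermartingale, so \eqref{eq:weak} still holds. A chain of $O(\log(r/t))$ interior cubes gives, for some $q$,
\[
u(z'+t\bone)\le C(r/t)^qu(w)\quad\mbox{for }z'\in B(z,r/2),\ 0<t\le r/4 .
\]
Put $\delta(z')=r/2-|z'-z|$, and let $z'$ maximize $\delta^qu$ over the closure of $B(z,r/2)$. On $B(z',\delta(z')/2)$ we have $u\le2^qu(z')$. By (i), $u(z'+\eta\delta(z')\bone)\ge u(z')/2$ for a small constant $\eta$. Hence $\delta(z')^qu(z')\le Cr^qu(w)$, and so $u\le Cu(w)$ on $B(z,r/4)$. Together with \eqref{eq:weak}, this proves (ii).
\end{proof}

\subsection{Solutions near a face of higher codimension}

For $|K|\ge2$, put $\rho(z)=\max_{i\in K}z_i$, the distance from $z$ to the face where all facets of $E^K$ meet. In the next lemma, the exponent $\theta$ will control how often the process approaches that face, and $\gamma$ how much a solution varies there. The essential point is that $\theta<\gamma$.

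\begin{lemma} \label{le:face}
For $|K|\ge2$, there are $0<\theta<\gamma<1$ such that the following hold.
\begin{itemize}
\item[(i)] For zero drift, there is a solution $g$ in $\{\rho>0\}$ with source $-\rho^{\theta-2}$ such that $c\rho^\theta\le g\le C\rho^\theta$.
\item[(ii)] Let $\rho(\bar z)=0$ and $r\le1$. Let $u$ be a solution in $B(\bar z,r)$ with source $f$ and $\osc u+r^2\sup|f|\le1$. Then $\osc_{B(\bar z,r')}u\le C(r'/r)^\gamma$ for $r'\le r$.
\item[(iii)] If, in addition, $R$ is an M-matrix, there is a vector $\zeta$, orthogonal to $R_i$ for all $i\in K$, such that $|\zeta|\le C/r$ and $\osc_{z\in B(\bar z,r')}(u(z)-\zeta\cdot z)\le C(r'/r)^{1+\gamma}$ for $r'\le r$.
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{sec:app}.

\subsection{The G-matrix and the reflection vectors}

\begin{lemma} \label{le:corrector}
Let $\ep=0$ and $i\in D$. There are $\beta>0$ and $b^i:\mathbb{Z}_+\times S_0\to\mathbb{R}^d$ with $|b^i(n,j)|\le Ce^{-\beta n}$ such that, for the process $Y^{\{i\}}$, the mean increment of $x+b_0(j)+b^i(x_i,j)$ is $R_i1(x_i=0)$. Furthermore, $R_{ii}>0$, even without Assumption \ref{as:stable}.
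\end{lemma}

\begin{proof}
Suppose that $G_iv=\omega v$, $v\ne0$ and $|\omega|=1$. Then $(n,j)\mapsto\omega^nv_j$ is a bounded harmonic function of the irreducible recurrent chain $(X^\emptyset_i,J^\emptyset)$, so it is constant. Hence $G_i^n$ converges geometrically to a matrix with identical rows.

Solve $(I-U_i)b^i(0,\cdot)=m^{\{i\}}_0-R_i$ and put $b^i(n,\cdot)=G_i^nb^i(0,\cdot)$. Choose the additive constant so that $b^i(n,\cdot)\to0$. The mean increment of $b^i$ is zero for $x_i\ge1$ and is $R_i-m^{\{i\}}_0(j)$ for $x_i=0$, as required. If $R_{ii}\le0$, the $i$-th component of $x+b_0+b^i$ would be nonconstant, bounded below and superharmonic for the irreducible recurrent chain $(X^{\{i\}}_i,J^{\{i\}})$. This is impossible.
\end{proof}

%
\section{Proof of the main results} \label{sec:proof}

\subsection{Methodology and outline of the proof}

Theorem \ref{th:main} is derived from two propositions. The first compares the QBD process with the SRBM inside a small ball. Let $Y^K$ start at $(x,j)$, and put $z=\ep x$. Let $\sigma(r)$ be the first $n$ with $|\ep X^K_n-z|\ge r$. For a solution $u$ in $B(z,2r)$ with source $f$ and a stopping time $T\le\sigma(r)$, define the \textit{defect}
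\[
\calD(u,T)=\E\Bigl[u(\ep X^K_T)+\ep^2\sum_{n<T}f(\ep X^K_n)\Bigr]-u(z).
\]
Let $N=\osc u+r^2\sup|f|+r^{2+\gamma_0}\mathrm{Hol}(f)$, where $\mathrm{Hol}$ is the $\gamma_0$-H\"older constant and all terms are taken over $B(z,2r)$.

\begin{proposition} \label{pr:local}
There are $r_0\in(0,\frac14]$ and $\kappa\in(0,1)$ such that, for all $K\subset D$, $2\ep\le r\le r_0$ and bounded stopping times $T\le\sigma(r)$,
\begin{equation}
|\calD(u,T)|\le C(\ep/r)^\kappa N. \label{eq:local}
\end{equation}
If $f$ is constant, and either $|K|\le1$ or the family is of network type, then \eqref{eq:local} holds with $\kappa$ replaced by $1$.
\end{proposition}

Set $\kappa_1=1$ if $d=2$ or the family is of network type, and $\kappa_1=\kappa$ otherwise. For a function $\varphi$ on $\mathbb{R}_+^d$, write $\nu(\varphi)=\E\varphi(\ep X)$ and
\[
\calR\varphi(z)=\E_z\int_0^\infty e^{-t}\varphi(Z_t)\,dt .
\]
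Let $\varphi^*(z)$ be the sum of the supremum and the Lipschitz constant of $\varphi$ on $B(z,2)$. For $M\ge1$, we call $\varphi$ \textit{$M$-regular} if $0\le\varphi\le1$, $\varphi\not\equiv0$ and $\varphi^*\le M\calR\varphi$. The second proposition bounds the relative error for such functions.

\begin{proposition} \label{pr:relative}
For small $\ep>0$, the QBD process is positive recurrent. There is $c>0$ such that, if $\varphi$ is $M$-regular and $M\ep^\kappa\le c$, then $\nu(\varphi^*)\le2M\nu(\varphi)$ and
\begin{equation}
\Bigl|\log\frac{\nu(\varphi)}{\Pi(\varphi)}\Bigr|\le C\bigl(M\ep^\kappa+\ep^{\kappa_1}|\log\Pi(\varphi)|\bigr). \label{eq:relative}
\end{equation}
\end{proposition}

These propositions are proved in Sections \ref{sec:local} and \ref{sec:relative}. Section \ref{sec:theorem} deduces Theorem \ref{th:main} from them, and Section \ref{sec:rest} proves the remaining results.

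\subsection{Proof of Proposition \ref{pr:local}} \label{sec:local}

We put $s=r/\ep$ and normalize $N=1$. The proof is by induction on $|K|$, in the course of which $r_0$ and $\kappa$ are decreased finitely many times. It uses the following consequence of \eqref{eq:local}.

\begin{lemma} \label{le:time}
If \eqref{eq:local} holds for $K$, then $\E\sigma(r)\le Cs^2$ and $\E[\sigma(r)\wedge\lceil s^2\rceil]\ge cs^2$. In particular, \eqref{eq:local} extends to all stopping times $T\le\sigma(r)$.
\end{lemma}

\begin{proof}
For the upper bound, apply \eqref{eq:local} to the potential of $1$ in $B(z,2r)$. For the lower bound, take a $(4/r)$-Lipschitz function $\varphi$ with $1_{B(z,r/4)}\le\varphi\le1_{B(z,r/2)}$, and put
\[
u(z')=\lambda r^{-2}\,\E_{z'}\int_0^\infty e^{-\lambda t/r^2}\varphi(Z_t)\,dt .
\]
By Lemma \ref{le:hit}(ii), for a large constant $\lambda$ we have $u(z)\ge\frac34$, and $u\le\frac14$ outside $B(z,r)$. The function $u$ is a solution with source $\lambda r^{-2}(\varphi-u)$, and $N\le C$ by Lemma \ref{le:harnack}(i). With $T=\sigma(r)\wedge\lceil s^2\rceil$, \eqref{eq:local} gives
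\[
\tfrac34-Cs^{-\kappa}\le\tfrac14+\Pr(T\ge s^2)+\lambda s^{-2}\E T\le\tfrac14+(1+\lambda)s^{-2}\E T .
\]
This proves the bound for large $s$. For bounded $s$, use $T\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local} for $|K|\le1$]
The case $K=\emptyset$ is that of a ball far from the facet, so we may take $K=\{1\}$. Put $\Phi(x,j)=x+b_\ep(j)+b^1(x_1,j)+C\bone$, with $C$ so large that $\Phi_1\ge x_1$. By Lemma \ref{le:corrector}, the increment of $\Phi$ from the state $(x,j)$ is bounded, and its mean and second moment matrix are
\begin{equation}
\ep\mu+R_11(x_1=0)+O(\ep^2+\ep e^{-\beta x_1}),\qquad\Sigma(j)+O(\ep+e^{-\beta x_1}). \label{eq:moments}
\end{equation}

We first show that
\begin{equation}
\E T\le Cs^2,\qquad\E\sum_{n<T}e^{-\beta X_{1,n}}\le Cs. \label{eq:apriori}
\end{equation}
Let $M_n=\Phi_1(Y_n)$. Then $M_n+C\ep n$ is a submartingale. By irreducibility and homogeneity, there is $n_0$ such that, from any state, $M$ rises by at least one within $n_0$ steps with probability at least $c$. Doob's inequality gives $\E(M_{n_0}-M_0)^2\ge c$. Hence, if $\psi$ is convex and nondecreasing on the range of values involved,
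\[
\E[\psi(M_{n+n_0})-\psi(M_n)\mid Y_n]\ge c\min_{|t-M_n|\le C}\psi''(t)-C\ep\psi'(M_n).
\]
Summed over $n<T$, the left side has expectation $\sum_{k<n_0}\E[\psi(M_{T+k})-\psi(M_k)]$. The choice $\psi(t)=(t-M_0+Cs)^2$ gives the first bound in \eqref{eq:apriori}, provided that $\ep s\le r_0$ is small. The choice $\psi(t)=e^{-\beta t}+\beta t$ then gives the second. By \eqref{eq:apriori}, the proposition is trivial for bounded $s$, so we assume that $s$ is large.

Suppose next that $u$ is a solution in $B(z,7r/4)$ whose source is smooth up to the facet. Put $N'=\osc u+\sum_{k\le2}r^{2+k}\sup|\nabla^kf|$. We claim that, in $B(z,3r/2)$,
\begin{equation}
\calL u=-f,\qquad R_1\cdot\nabla u=0\ \mbox{ on }\{z_1=0\},\qquad r^k|\nabla^ku|\le CN'\quad(k=1,2,3). \label{eq:schauder}
\end{equation}
To see this, convolve $u$ and $f$ with a smooth kernel in the variables $z_2,\dots,z_d$. By translation invariance the result is a solution, and its tangential derivatives of all orders are bounded. The equation is a second-order ordinary differential equation along lines parallel to the first column of $\Sigma$, and it bounds the remaining derivatives. So the convolved solution is smooth up to the facet. By It\^o's formula, $\int R_1\cdot\nabla u(Z)\,dL_1$ is a continuous local martingale of finite variation, and hence zero. Since $L_1$ increases immediately when $Z$ starts on the facet, the boundary condition follows. The Schauder estimates for the oblique derivative problem \cite{ADN59} now bound the $C^{3,1/2}$ norm independently of the kernel. Shrinking the kernel proves \eqref{eq:schauder}.

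Let the matrices $Q(j)$ solve $\sum_{l,j'}[A^\emptyset_l(0)]_{j,j'}Q(j')-Q(j)=\Sigma-\Sigma(j)$, and put
\[
\tilde u(x,j)=u(\ep\Phi)+\tfrac12\ep^2\,\mathrm{tr}\bigl(Q(j)\nabla^2u(\ep\Phi)\bigr),\qquad\Phi=\Phi(x,j).
\]
Then $|\tilde u(x,j)-u(\ep x)|\le CN'/s$. By Taylor's formula, \eqref{eq:moments} and \eqref{eq:schauder}, the mean increment of $\tilde u$ from $(x,j)$ is
\[
-\ep^2f(\ep x)+N'\,O(s^{-3}+s^{-2}e^{-\beta x_1}).
\]
Summing and using \eqref{eq:apriori}, we obtain $|\calD(u,T)|\le CN'/s$. This proves the assertion for constant $f$.

For general $f$, let $f_1(z')$ be the average of $f(z'+\eta rw)$ with respect to a smooth probability density of $w$ compactly supported in $(0,1)^d$, where $\eta=s^{-1/3}$. Adding to $u$ the potential of $f_1-f$ in $B(z,7r/4)$ gives a solution with source $f_1$ and $N'\le C\eta^{-2}$. This changes the defect by at most $C\eta^{\gamma_0}$. Hence $|\calD(u,T)|\le C(\eta^{\gamma_0}+\eta^{-2}s^{-1})\le Cs^{-\gamma_0/3}$.
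\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local} for $|K|\ge2$]
Assume the proposition for the proper subsets of $K$, and denote the starting point by $z_0$. If $\rho(z_0)\ge2r$, the ball $B(z_0,2r)$ misses a facet and the induction hypothesis applies. So assume $\rho(z_0)<2r$. Take $\theta$, $\gamma$ and $g$ from Lemma \ref{le:face}, put $g=0$ on $\{\rho=0\}$, and decrease $\kappa$ so that $\kappa\le\gamma-\theta$.

\textit{Step 1: decomposition of the path.} Let $64\le n_1<n_2$ be constants to be chosen. Cut the path into stages at times $0=\tau_0<\tau_1<\cdots$ as follows. Suppose that a stage starts at $z=\ep X_{\tau_k}$, and write $\rho=\rho(z)$.
\begin{itemize}
\item If $\rho\ge n_1\ep$, the stage is \textit{long}. It ends when $\ep X$ leaves $B(z,\rho/32)$.
\item If $\rho<n_1\ep$, the stage is \textit{short}. It ends when $\rho(\ep X)\ge n_2\ep$.
\end{itemize}
For a long stage with $\tau_k<T$, the ball $B(z,\rho/16)$ lies in $B(z_0,2r)$ and misses a facet. The induction hypothesis and Lemma \ref{le:time} therefore apply to it. During a short stage, the irreducible chain formed by the $K$-coordinates and the phase has to leave a fixed finite set. The duration of a short stage thus has a bounded second moment.

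Put $\omega_k=(\ep+\rho(\ep X_{\tau_k}))/r$, which lies in $[1/s,4]$ if $\tau_k<T$. We claim that
\begin{equation}
\E\sum_{k:\,\tau_k<T}\omega_k^\theta\le C. \label{eq:whitney}
\end{equation}
For a long stage, let $\tilde g$ be the solution in $B(z,\rho/16)$, for the drift $\mu$, that has the same source and the same exit values as $g$. By Lemma \ref{le:hit}(iii), $|\tilde g-g|\le C\rho^{1+\theta}$. Apply \eqref{eq:local} to $\tilde g$ and use Lemma \ref{le:time}. The mean increment of $g(\ep X)$ over the stage is then at least
\[
\rho^\theta\bigl(c-C(\ep/\rho)^\kappa-C\rho\bigr).
\]
This is at least $c\rho^\theta/2$ if $n_1$ is large and $r_0$ is small. Next, choose $n_2$ so large that $g$ increases by at least $\ep^\theta$ over every short stage. At the end of any stage with $\tau_k<T$ we have $g\le Cr^\theta$. Summing the increments gives \eqref{eq:whitney}.

\textit{Step 2: proof of \eqref{eq:local}.} For $z\in B(z_0,3r/2)$ and $z'\in B(z_0,2r)$, put $t=\rho(z)+|z'-z|$. Then
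\begin{equation}
|u(z')-u(z)|\le C(t/r)^\gamma. \label{eq:u_holder}
\end{equation}
This is trivial if $t>r/8$. Otherwise it follows from Lemma \ref{le:face}(ii) in $B(\bar z,r/4)$, where $\bar z$ is the projection of $z$ on $\{\rho=0\}$.

The defect $\calD(u,T)$ is the expected sum, over $\tau_k<T$, of the conditional defects $\calD_k$ of the stages stopped at $T$. For a long stage, the induction hypothesis and \eqref{eq:u_holder} give $|\calD_k|\le C(\ep/\rho)^\kappa(\rho/r)^\gamma$. For a short stage, \eqref{eq:u_holder} gives $|\calD_k|\le Cs^{-\gamma}$. In both cases,
\[
|\calD_k|\le Cs^{-\kappa}\omega_k^{\gamma-\kappa}\le Cs^{-\kappa}\omega_k^\theta,
\]
and \eqref{eq:local} follows from \eqref{eq:whitney}.

\textit{Step 3: network type.} Let $f$ be constant. If $\rho(z)\le r/8$, let $\zeta(z)$ be the vector given by Lemma \ref{le:face}(iii) in $B(\bar z,r/4)$. Otherwise put $\zeta(z)=0$. Then $|\zeta|\le C/r$, and for $z,z'\in B(z_0,3r/2)$,
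\begin{equation}
|u(z')-u(z)-\zeta(z)\cdot(z'-z)|\le C(t/r)^{1+\gamma},\qquad|\zeta(z')-\zeta(z)|\le Cr^{-1}(t/r)^\gamma. \label{eq:u_c1}
\end{equation}
Both bounds are trivial if $t>r/32$. Otherwise the first is Lemma \ref{le:face}(iii), and the second follows by comparing the expansions at $\bar z$ and $\bar z'$ on $B(\bar z,t)$.

Replace $u(\ep x)$ with $\tilde u(x,j)=u(\ep x)+\ep\,\zeta(\ep x)\cdot b_\ep(j)$. This changes $\calD(u,T)$ by at most $C/s$. Consider a stage that starts at $z$ and is stopped at $T$. Put $\zeta=\zeta(z)$ and $u_1(z')=u(z')-\zeta\cdot z'$. Since $\zeta\cdot R_i=0$ for $i\in K$, the function $u_1$ is a solution with the constant source $f+\zeta\cdot\mu=O(r^{-2})$. The conditional defect of $\tilde u$ is the sum of three terms.
\begin{itemize}
\item The first is the defect of $u_1$. For a long stage it is at most $C(\ep/\rho)(\rho/r)^{1+\gamma}$, by \eqref{eq:u_c1} and the induction hypothesis with exponent $1$. For a short stage it is at most $Cs^{-1-\gamma}$, by \eqref{eq:u_c1}.
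\item The second is the defect of $\ep\,\zeta\cdot(x+b_\ep(j))$ with source $-\zeta\cdot\mu$. By \eqref{eq:network}, the mean increment of this function from any state is $\ep\,\zeta\cdot a(\ep)=\ep^2\zeta\cdot\mu+O(\ep^3/r)$. The mean duration of the stage is at most $Cs^2\omega_k^2$, so this term is at most $Cs^{-1}\omega_k^2$.
\item The third comes from replacing $\zeta$ with its value at the end of the stage in $\ep\,\zeta\cdot b_\ep$. By \eqref{eq:u_c1}, it is at most $Cs^{-1}\omega_k^\gamma$.
\end{itemize}
Each term is at most $Cs^{-1}\omega_k^\theta$, and \eqref{eq:whitney} gives $|\calD(u,T)|\le C/s$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:relative}} \label{sec:relative}

From now on $K=D$. We use two known consequences of Assumption \ref{as:stable}. First, by \cite{Dupuis94}, there is a positive $C^2$ function $\Psi$ on $\mathbb{R}_+^d\setminus\{0\}$, homogeneous of degree one, with $\mu\cdot\nabla\Psi\le-c$ everywhere and $R_i\cdot\nabla\Psi\le0$ on facet $i$. Second, by \cite{Budhiraja07}, the total variation distance between $\Pi$ and the law of $Z_t$ started at $z$ is at most $Ce^{C|z|-ct}$.

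Let $H\ge1$ be a smooth nondecreasing function of $\Psi$ that is constant near the origin and equals $e^{\eta_0\Psi}$ far from it. Then $|\nabla H|\le CH$. If $\eta_0$ is small, there are $\eta>0$ and a nonzero Lipschitz function $V\ge0$ with compact support such that $\calL H\le(V-2\eta)H$. For $|\lambda|\le\eta$, define
\[
\calG_\lambda\varphi(z)=\E_z\int_0^\infty\exp\Bigl(\lambda t-\int_0^tV(Z_{t'})\,dt'\Bigr)\varphi(Z_t)\,dt .
\]
It\^o's formula gives $\calG_\lambda H\le H/\eta$. By the Markov property, if $\varphi/H$ is bounded, then $u=\calG_\lambda\varphi$ is a solution in $\mathbb{R}_+^d$ with source $\varphi+(\lambda-V)u$.

For a function $F$, let $[F](z)$ be the sum of $\sup|F|$ and $\mathrm{Hol}(F)$ on $B(z,1)$.

\begin{lemma} \label{le:stationary}
For small $\ep>0$, the QBD process is positive recurrent and satisfies the following.
\begin{itemize}
\item[(i)] If $u$ is a solution in $\mathbb{R}_+^d$ with source $f$ and $([u]+[f])/H$ is bounded, then
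\begin{equation}
|\nu(f)|\le C\ep^{\kappa_1}\nu([u])+C\ep^\kappa\,\nu\bigl([f]+[u]1_{B(0,1)}\bigr). \label{eq:key}
\end{equation}
\item[(ii)] $|\nu(F)-\Pi(F)|\le C\ep^\kappa\sup_z[F](z)$ for every $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut the path into stages, each of which ends when $\ep X$ has moved a distance $r_0$. Put $u_0=\calG_0H$. Its source is $H-Vu_0$, and $[u_0]+[H-Vu_0]\le CH$ by Lemma \ref{le:harnack}(i). Consider a stage that starts at a point $z$ outside a large ball. By Proposition \ref{pr:local} and Lemma \ref{le:time}, the mean increment of $u_0$ over the stage is at most $-(c-C\ep^\kappa)H(z)$. The mean sum of $H$ over the stage is at most $C\ep^{-2}H(z)$. So the sum of $H$ up to the return to a finite set has finite mean. This proves positive recurrence and $\nu(H)<\infty$.

For (i), consider a stage that starts at $z$. In $B(z,2r_0)$, write $u$ as the potential of $f$ plus a harmonic function. Apply \eqref{eq:local} to the potential. To the harmonic function apply it with exponent $\kappa_1$ if $|z|\ge2r_0$, and with exponent $\kappa$ otherwise. This is legitimate for $d=2$, because $B(z,2r_0)$ meets at most one facet when $|z|\ge2r_0$. The defect of the stage, stopped at any time, is thus at most $C\inf_{B(z,r_0)}F$, where
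\[
F=\ep^{\kappa_1}[u]+\ep^\kappa\bigl([f]+[u]1_{B(0,1)}\bigr).
\]
Run the stationary chain up to time $n_0=\lceil\ep^{-2}\rceil$. Since $\E u(\ep X_{n_0})=\E u(\ep X_0)$, the expected sum of the defects is $\ep^2n_0\,\nu(f)$. By Lemma \ref{le:time}, the duration of each stage, truncated at $n_0$, has conditional mean at least $cn_0$. Therefore
\[
|\nu(f)|\le\frac C{n_0}\,\E\sum_{n<2n_0}F(\ep X_n)=2C\nu(F),
\]
which is \eqref{eq:key}.

Applied to $u_0$, \eqref{eq:key} gives $\nu(H)\le C+C\ep^\kappa\nu(H)$. Hence $\nu(H)\le C$ uniformly in small $\ep$. For (ii), let $\sup[F]\le1$ and put $u(z)=\int_0^\infty(\E_zF(Z_t)-\Pi(F))\,dt$. This is a solution with source $F-\Pi(F)$, and $|u|\le C(1+|z|)\le CH$. Lemma \ref{le:harnack}(i) and \eqref{eq:key} give (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:relative}]
Let $u\ge0$ be a solution whose source differs from $\varphi$ by at most $Cu$. Apply Lemma \ref{le:harnack} to $u+\sup_{B(z,t+1)}\varphi$ along a chain of balls. For each fixed $t$, this gives
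\begin{equation}
\sup_{B(z,t)}u+\mathrm{Hol}(u|_{B(z,t)})\le C_t\Bigl(\inf_{B(z,t)}u+\sup_{B(z,t+1)}\varphi\Bigr). \label{eq:harnack2}
\end{equation}
In particular, $[u]\le C(u+\varphi^*)$.

First take $u=\calR\varphi$, whose source is $\varphi-u$. By $M$-regularity, $[u]+[\varphi]\le CMu$. So \eqref{eq:key} gives $\nu(u)\le\nu(\varphi)+CM\ep^\kappa\nu(u)$. If $M\ep^\kappa$ is small, then $\nu(u)\le2\nu(\varphi)$, and hence
\begin{equation}
\nu(\varphi^*)\le2M\nu(\varphi). \label{eq:star}
\end{equation}

Next take $u=\calG_\lambda\varphi$ with $|\lambda|\le\eta$. Fix a ball $B_0$ around the origin that contains the $1$-neighborhoods of the origin and of the support of $V$. By Lemma \ref{le:stationary}(ii), the measure $\nu$ gives mass at least $c$ to each ball of radius $2$ centered in a given compact set. The supremum of $\varphi$ over that set is thus at most $C\nu(\varphi^*)$. So \eqref{eq:harnack2} and \eqref{eq:star} give
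\[
\sup_{B_0}\,[u]\le C\bigl(\Pi(Vu)+M\nu(\varphi)\bigr).
\]
Apply \eqref{eq:key} to $u$, whose source is $\varphi+\lambda u-Vu$, and apply Lemma \ref{le:stationary}(ii) to $Vu$. With a constant $C_0$ independent of $\lambda$, $M$ and $\varphi$, we obtain
\[
|\nu(\varphi)+\lambda\nu(u)-\Pi(Vu)|\le C_0(\ep^{\kappa_1}+\ep^\kappa|\lambda|)\,\nu(u)+C\ep^\kappa\bigl(\Pi(Vu)+M\nu(\varphi)\bigr).
\]
We have no useful bound on $\nu(u)$, but we can cancel it by the choice of $\lambda$. Put $\lambda_\ep=2C_0\ep^{\kappa_1}$. For $\lambda=\pm\lambda_\ep$ and small $\ep$, the first term on the right is at most $|\lambda|\nu(u)$. Writing $\psi(\lambda)=\log\Pi(V\calG_\lambda\varphi)$, we conclude that
\begin{equation}
\psi(-\lambda_\ep)-CM\ep^\kappa\le\log\nu(\varphi)\le\psi(\lambda_\ep)+CM\ep^\kappa. \label{eq:sandwich}
\end{equation}

The function $\psi$ is the logarithm of a Laplace transform, so it is convex and nondecreasing. Since $\varphi\le H$, we have $\psi(\eta)\le C$. For the stationary SRBM indexed by $t\in\mathbb{R}$,
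\[
e^{\psi(0)}=\E\Bigl[\varphi(Z_0)\int_0^\infty V(Z_{-t})\exp\Bigl(-\int_{-t}^0V(Z_{t'})\,dt'\Bigr)dt\Bigr]=\Pi(\varphi),
\]
because $\int_{-\infty}^0V(Z_t)\,dt=\infty$ almost surely. By convexity, for $|\lambda|\le\eta$,
\[
|\psi(\lambda)-\log\Pi(\varphi)|\le\frac{|\lambda|}{\eta}\bigl(\psi(\eta)-\psi(0)\bigr)\le C|\lambda|\bigl(1+|\log\Pi(\varphi)|\bigr).
\]
Inserting this in \eqref{eq:sandwich} and using $\ep^{\kappa_1}\le M\ep^\kappa$, we obtain \eqref{eq:relative}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}} \label{sec:theorem}

We take $\kappa_0=\kappa/(d+3)$ and $\delta=\ep^{\kappa_0}$.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Put $\phi(z)=\min_i(\bc_i\cdot z-t_i)$, so that $\calS=\{\phi>0\}$. The function $\phi$ is $1$-Lipschitz, and $\phi(z+t\bone)=\phi(z)+t$. Define
\[
\varphi_-=1\wedge(\phi/\delta)^+,\qquad\varphi_+=1\wedge(1+\phi/\delta)^+ .
\]
Then $\varphi_-\le1_{\calS}\le\varphi_+$ and $\varphi_\pm^*\le C\delta^{-1}1(\phi>-3)$. If $\phi(z)>-3$, then $\varphi_\pm=1$ on $B(z+5\bone,1)$, so $\calR\varphi_\pm(z)\ge c$ by Lemma \ref{le:hit}. Hence $\varphi_\pm$ are $(C/\delta)$-regular. Since $\Pi(\calR\varphi_-)=\Pi(\varphi_-)$, we also have $\Pi(\phi>-3)\le C\Pi(\varphi_-)$.

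We claim that
\begin{equation}
\Pi(|\phi|\le\delta)\le C\delta\,\Pi(\phi>-3). \label{eq:slab}
\end{equation}
Let $T=T_{B(z,1)}$, and take $v>0$ with $v^\top R>0$. Taking the expectation of $v\cdot Z_T$ in \eqref{eq:srbm} shows that $\E_z|L_T|\le C$. By Tanaka's formula, the local time of $\bc_i\cdot Z$ at any level up to time $T$ has mean at most $C$. By the occupation time formula, the mean time spent in $\{|\phi|\le\delta\}$ before $T$ is at most $C\delta$. It is zero if $\phi(z)\le-2$.

Now cut the stationary SRBM on $[0,1]$ into stages at its successive exits from balls of radius one. A stage that starts in $\{\phi>-2\}$ stays in $\{\phi>-3\}$. By Lemma \ref{le:hit}(ii), its duration truncated at one has conditional mean at least $c$. The expected number of such stages is therefore at most $C\Pi(\phi>-3)$, and \eqref{eq:slab} follows.

Thus $\Pi(\varphi_\pm)=(1+O(\delta))\Pi(\calS)$. Since $\ep^\kappa/\delta\le\delta$, Proposition \ref{pr:relative} applied to $\varphi_\pm$ gives \eqref{eq:main_tail}.
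\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Put $z=\ep x$, $B=B(z,\delta_0/2)$, $n=\lceil\delta^2\ep^{-2}\rceil$ and $t=n\ep^2$. Let $P^n_\emptyset$ be the $n$-step transition matrix of $Y^\emptyset$. Then
\begin{equation}
\nu_{(x,j)}=\sum_{(x',j'):\,\ep x'\in B}\nu_{(x',j')}P^n_\emptyset((x',j'),(x,j))+O(ne^{-c/\delta^2})\,\nu(1_B). \label{eq:lastexit}
\end{equation}
Indeed, the left side is $\Pr(Y_n=(x,j))$ for the stationary chain, and the paths with $\ep X$ in $B$ throughout contribute equally to it and to the sum. Decompose every other path of the stationary chain at its last entrance to $B$. From then on, it is a path of $Y^\emptyset$ along which $\ep X$ moves by at least $\delta_0/4$ within $n$ steps. The other paths counted in the sum also move by that much. Azuma's inequality for the martingale $X^\emptyset_m+b_\ep(J^\emptyset_m)-ma(\ep)$ bounds the probability of such a move by $Ce^{-c/\delta^2}$.

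Let $k(z')$ be the density at $z$ of the normal law with mean $z'+t\mu$ and covariance matrix $t\Sigma$. The local limit theorem for Markov additive processes (see \cite{Kramli83}) gives, uniformly in $x'$ and $j'$,
\begin{equation}
P^n_\emptyset((x',j'),(x,j))=\ep^d\pi_j\,k(\ep x')+O(n^{-(d+1)/2}). \label{eq:llt}
\end{equation}
Uniformity in $\ep$ is seen from Fourier inversion for $\sum_le^{\mathrm{i}\vartheta\cdot l}A^\emptyset_l(\ep)$. Outside a neighborhood of $\vartheta=0$ in the torus, the spectral radius of this matrix is bounded away from one, by irreducibility and aperiodicity at $\ep=0$. Near $\vartheta=0$, its leading eigenprojection is $\bone\pi+O(\ep+|\vartheta|)$, and the logarithm of its leading eigenvalue is
\[
\mathrm{i}\ep\mu\cdot\vartheta-\tfrac12\vartheta^\top\Sigma\vartheta+O(\ep^2|\vartheta|+\ep|\vartheta|^2+|\vartheta|^3).
\]
Since $\ep\le n^{-1/2}$, integration gives \eqref{eq:llt}.

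Let $\chi$ be a $(4/\delta_0)$-Lipschitz function with $1_{B(z,\delta_0/4)}\le\chi\le1_B$. By \eqref{eq:lastexit} and \eqref{eq:llt},
\begin{equation}
\ep^{-d}\nu_{(x,j)}=\pi_j\,\nu(\chi k)+O(\ep\delta^{-d-1})\,\nu(1_B). \label{eq:smoothing}
\end{equation}
Put $\varphi=\chi k/\max k$, where $\max k$ is of order $\delta^{-d}$. Then $1_B\le\varphi^*\le C\delta^{-1}1_{B(z,3)}$. Moreover, $\calR\varphi\ge c\delta^d$ on $B(z,3)$. This follows from Lemma \ref{le:hit}(i), since the resolvent density of the Brownian motion killed on leaving $B$ is bounded below on $B(z,\delta_0/4)^2$. So $\varphi$ is $M$-regular with $M=C\delta^{-d-1}$, and $M\ep^\kappa=C\delta^2$.

By Proposition \ref{pr:relative}, $\nu(1_B)\le2M\nu(\varphi)\le C\delta^{-1}\nu(\chi k)$. Since $\ep\delta^{-d-2}\le\delta$, \eqref{eq:smoothing} becomes
\[
\nu_{(x,j)}=(1+O(\delta))\,\ep^d\pi_j\,\nu(\chi k).
\]
By \eqref{eq:logp}, $\Pi(\chi k)=(1+O(\delta))p(z)$ and $|\log\Pi(\varphi)|\le C(|z|+\log(1/\delta))$. Now \eqref{eq:relative} gives \eqref{eq:main_local}.
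\end{proof}

\subsection{Proof of Corollaries \ref{co:jackson} and \ref{co:decay} and Proposition \ref{pr:example}} \label{sec:rest}

\begin{proof}[Proof of Corollary \ref{co:jackson}]
Let the phase consist of all arrival phases and service phases. The phase of an idle server is a dummy variable, redrawn uniformly at a positive rate. It is drawn from the initial distribution of the service time when a customer enters the empty node. Uniformize at a rate independent of $\ep$, which we take to be one.

Each induced process is irreducible. To reach a given state, first bring the arrival phases to their targets while admitting many customers. Then distribute or remove the customers by service completions, letting every server complete at least one service. Finally, adjust the service phases without further completions. Thus Assumption \ref{as:irreducible} holds.

Let $e_i$ be the $i$-th unit vector and $m_i$ the service rate of node $i$ for $\ep=0$. For each arrival process and each busy server, there is a function of its own phase which, when added to its counting process, makes the drift of that process independent of the phase. Denote these functions by $b^a_i$ and $b^s_i$. They do not depend on the speed of the server. Up to a constant,
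\[
b_\ep(j)=\sum_ib^a_i(j)\,e_i-\sum_ib^s_i(j)\,(I-P^\top)e_i,\qquad a(\ep)=-\ep\sum_i\beta_im_i\,(I-P^\top)e_i .
\]
On the face where the nodes in $K$ are empty, the only changes are that these nodes complete no services and their phases move differently. Hence $m^K_\ep(j)-a(\ep)$ is a linear combination of the vectors $(I-P^\top)e_i$, $i\in K$. In particular, $R_i$ is a multiple of $(I-P^\top)e_i$, and it is a positive multiple by Lemma \ref{le:corrector}. So $R$ is an M-matrix, $R^{-1}\mu<0$ and \eqref{eq:network} holds. Theorem \ref{th:main} applies with $\kappa_1=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:decay}]
Divide \eqref{eq:main_local} with $x=k\bc$ by $\ep k$ and let $k\to\infty$. By \eqref{eq:logp}, $\log p(t\bc)$ is Lipschitz for $t\ge1$. Hence both the upper and the lower limit of $-t^{-1}\log p(t\bc)$ lie within $C\ep^{\kappa_1}$ of $\xi_{\bc}(\ep)/\ep$. Since $\ep$ is arbitrary, they coincide.
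\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:example}]
Take a symmetric law with full support on $\{-1,0,1\}^2$. Let its correlation coefficient $\varrho$ be so close to one that
\[
1<b:=\frac{\pi}{\arccos(-\varrho)}<\min\{2,1+\kappa'\},
\]
where $\pi$ now denotes the usual constant. For $\ep>0$, move mass $\ep$ from $(1,1)$ to $(-1,-1)$, and let $(\xi_1,\xi_2)$ have the resulting law. Given the current state, let $\xi_3=\pm1$ be independent of $(\xi_1,\xi_2)$. Its probability of being $1$ is $3/4$ if $X_1=X_2=0$, and $(1-\ep)/2$ otherwise. The next level is $((X_i+\xi_i)^+)_{i=1,2,3}$. The matrix $R$ is diagonal and $\mu=(-2,-2,-1)$, so the assumptions hold. Moreover, $\Pi(z_3>t)=e^{-2t}$.

Let $q=\Pr(X_1=X_2=0)$. By time reversal in the Lindley recursion, $q$ is the probability that the random walk with steps $(\xi_1,\xi_2)$ stays in $(-\infty,0]^2$ forever. This walk can be coupled to lie below the walk for $\ep=0$. By Theorems 1 and 3 of \cite{Denisov15}, the latter stays in the quadrant for $n$ steps with probability of order $n^{-b/2}$. Conditioned on this, its position divided by $\sqrt n$ has a limit law with a positive density in the quadrant. Hence, with probability at least $c\ep^b$, the walk stays in the quadrant for $\lceil\ep^{-2}\rceil$ steps and ends below $-1/\ep$ in both coordinates. Since $\E e^{4\ep\xi_i}\le1$ for $i=1,2$, it then stays there forever with probability at least $1-2e^{-4}$. Thus $q\ge q_0:=c\ep^b$.

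Put $\theta=2\ep-q_0/2$, and let $S_n$ be the sum of the first $n$ values of $\xi_3$ for the stationary chain. The logarithmic moment generating function of $\xi_3$ at $\theta$ is at least $\theta/2$ if $X_1=X_2=0$. Otherwise it is $\log(\cosh\theta-\ep\sinh\theta)=-\theta q_0/4+O(\ep^4)$. Conditioning on the path of $(X_1,X_2)$ and using Jensen's inequality, we get
\[
\E e^{\theta X_3}\ge\E e^{\theta S_n}\ge\exp\bigl(n(\theta q_0/4-O(\ep^4))\bigr)\quad\mbox{for all }n,
\]
because $X_{3,n}\ge S_n$. So $\E e^{\theta X_3}=\infty$ for small $\ep$. On the other hand, \eqref{eq:main_tail} with $\kappa_1=\kappa'$ would make this expectation finite whenever $\theta<2\ep-C\ep^{1+\kappa'}$. Since $b<1+\kappa'$, this is a contradiction.
\end{proof}

%
\section{Concluding remark} \label{sec:remark}

By Theorem \ref{th:main}, any asymptotic formula for the tail of the SRBM, such as those of \cite{Dai11,FK17}, carries over to the QBD process together with its constant. It does so in the range $\ep^{-1}\ll k\ll\ep^{-1-\kappa_1}$. We have not optimized $\kappa_0$, and we do not know whether $\kappa_0=1$ is possible for generalized Jackson networks. The local estimate \eqref{eq:main_local} also excludes states near the boundary.

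A further question concerns the endpoint $k=t\ep^{-2}$ when $\kappa_1=1$. For fixed $t$, the theorem shows that the ratio of the two probabilities stays between positive constants. Does it converge, and is its limit the exponential of $t$ times a second-order correction of the decay rate?

%
\begin{thebibliography}{99}
\small
\bibitem{ADN59} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \textit{Comm. Pure Appl. Math.} 12 (1959).
\bibitem{BB20} S.~Banerjee and A.~Budhiraja, Parameter and dimension dependence of convergence rates to stationarity for reflecting Brownian motions, \textit{Ann. Appl. Probab.} 30 (2020).
\bibitem{BC20} J.~Blanchet and X.~Chen, Rates of convergence to stationarity for reflected Brownian motion, \textit{Math. Oper. Res.} 45 (2020).
\bibitem{Blanchet06} J.~Blanchet and P.~Glynn, Complete corrected diffusion approximations for the maximum of a random walk, \textit{Ann. Appl. Probab.} 16 (2006).
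\bibitem{Braverman17} A.~Braverman and J.G.~Dai, Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems, \textit{Ann. Appl. Probab.} 27 (2017).
\bibitem{BDF24} A.~Braverman, J.G.~Dai and X.~Fang, High-order steady-state diffusion approximations, \textit{Oper. Res.} 72 (2024).
\bibitem{BDM17} A.~Braverman, J.G.~Dai and M.~Miyazawa, Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach, \textit{Stochastic Systems} 7 (2017).
\bibitem{Budhiraja07} A.~Budhiraja and C.~Lee, Long time asymptotics for constrained diffusions in polyhedral domains, \textit{Stochastic Process. Appl.} 117 (2007).
\bibitem{Budhiraja09} A.~Budhiraja and C.~Lee, Stationary distribution convergence for generalized Jackson networks in heavy traffic, \textit{Math. Oper. Res.} 34 (2009).
\bibitem{Chen96} H.~Chen, A sufficient condition for the positive recurrence of a semimartingale reflecting Brownian motion in an orthant, \textit{Ann. Appl. Probab.} 6 (1996).
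\bibitem{daCosta23} C.~da Costa, M.~Menshikov and A.~Wade, Passage-times for partially-homogeneous reflected random walks on the quadrant, arXiv:2307.07458.
\bibitem{Dai11} J.G.~Dai and M.~Miyazawa, Reflecting Brownian motion in two dimensions: exact asymptotics for the stationary distribution, \textit{Stochastic Systems} 1 (2011).
\bibitem{Dai95} J.G.~Dai and R.J.~Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons, \textit{Theory Probab. Appl.} 40 (1995).
\bibitem{Denisov15} D.~Denisov and V.~Wachtel, Random walks in cones, \textit{Ann. Probab.} 43 (2015).
\bibitem{Dupuis94} P.~Dupuis and R.J.~Williams, Lyapunov functions for semimartingale reflecting Brownian motions, \textit{Ann. Probab.} 22 (1994).
\bibitem{FK17} S.~Franceschi and I.~Kourkova, Asymptotic expansion of stationary distribution for reflected Brownian motion in the quarter plane via analytic approach, \textit{Stochastic Systems} 7 (2017).
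\bibitem{FR19} S.~Franceschi and K.~Raschel, Integral expression for the stationary distribution of reflected Brownian motion in a wedge, \textit{Bernoulli} 25 (2019).
\bibitem{Gamarnik06} D.~Gamarnik and A.~Zeevi, Validity of heavy traffic steady-state approximations in generalized Jackson networks, \textit{Ann. Appl. Probab.} 16 (2006).
\bibitem{GT01} D.~Gilbarg and N.S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer (2001).
\bibitem{Gurvich14} I.~Gurvich, Diffusion models and steady-state approximations for exponentially ergodic Markovian queues, \textit{Ann. Appl. Probab.} 24 (2014).
\bibitem{Kella96} O.~Kella and W.~Whitt, Stability and structural properties of stochastic storage networks, \textit{J. Appl. Probab.} 33 (1996).
\bibitem{Kramli83} A.~Kr\'amli and D.~Sz\'asz, Random walks with internal degrees of freedom I: local limit theorems, \textit{Z. Wahrsch. Verw. Gebiete} 63 (1983).
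\bibitem{Kwon91} Y.~Kwon and R.J.~Williams, Reflected Brownian motion in a cone with radially homogeneous reflection field, \textit{Trans. Amer. Math. Soc.} 327 (1991).
\bibitem{Majewski06} K.~Majewski, Sample path large deviations for multiclass feedforward queueing networks in critical loading, \textit{Ann. Appl. Probab.} 16 (2006).
\bibitem{Malyshev73} V.A.~Malyshev, Asymptotic behavior of the stationary probabilities for two-dimensional positive random walks, \textit{Siberian Math. J.} 14 (1973).
\bibitem{Miyazawa11} M.~Miyazawa, Light tail asymptotics in multidimensional reflecting processes for queueing networks, \textit{TOP} 19 (2011).
\bibitem{Ozawa13} T.~Ozawa, Asymptotics for the stationary distribution in a discrete-time two-dimensional quasi-birth-and-death process, \textit{Queueing Systems} 74 (2013).
\bibitem{Ozawa22} T.~Ozawa, Tail asymptotics in any direction of the stationary distribution in a two-dimensional discrete-time QBD process, \textit{Queueing Systems} 102 (2022).
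\bibitem{Ozawa23} T.~Ozawa, Exact asymptotics of the stationary tail probabilities in an arbitrary direction in a two-dimensional discrete-time QBD process, arXiv:2301.02434.
\bibitem{Ozawa18} T.~Ozawa and M.~Kobayashi, Exact asymptotic formulae of the stationary distribution of a discrete-time two-dimensional QBD process, \textit{Queueing Systems} 90 (2018).
\bibitem{Puhalskii99} A.A.~Puhalskii, Moderate deviations for queues in critical loading, \textit{Queueing Systems} 31 (1999).
\bibitem{Puhalskii} A.A.~Puhalskii, On tightness and exponential tightness in generalised Jackson networks, preprint.
\bibitem{Reiman84} M.I.~Reiman, Open queueing networks in heavy traffic, \textit{Math. Oper. Res.} 9 (1984).
\bibitem{Reiman88} M.I.~Reiman and R.J.~Williams, A boundary property of semimartingale reflecting Brownian motions, \textit{Probab. Theory Related Fields} 77 (1988).
\bibitem{Siegmund79} D.~Siegmund, Corrected diffusion approximations in certain random walk problems, \textit{Adv. Appl. Probab.} 11 (1979).
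\bibitem{Simon97} L.~Simon, Schauder estimates by scaling, \textit{Calc. Var. Partial Differential Equations} 5 (1997).
\bibitem{Taylor93} L.M.~Taylor and R.J.~Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, \textit{Probab. Theory Related Fields} 96 (1993).
\end{thebibliography}

%
\appendix

\section{Proof of Lemma \ref{le:face}} \label{sec:app}

Until the last part of this appendix, the drift is zero. The $K$-coordinates of $Z^K$ form an SRBM $\bar Z$ in $\mathbb{R}_+^K$ with data $(0,\Sigma_{KK},R_{KK})$. Lemmas \ref{le:hit} and \ref{le:harnack} apply to it at all radii. We identify functions on $\mathbb{R}_+^K$ with functions on $E^K$ that depend only on the $K$-coordinates. We first construct homogeneous solutions, then prove two Liouville theorems, and finally deduce the lemma by blowing up.

\begin{proposition} \label{pr:cone}
There are $\alpha\in[0,1)$ and a positive harmonic function $h$ on $\mathbb{R}_+^K\setminus\{0\}$ with $h(2z)=2^\alpha h(z)$. Lemma \ref{le:face}(i) holds for every $\theta>\alpha$ sufficiently close to $\alpha$.
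\end{proposition}

\begin{proof}
Let $\mathbb{S}=\{z\in\mathbb{R}_+^K:|z|=1\}$, and let $T$ be the exit time from $\{\frac12<|z|<2\}$. On $C(\mathbb{S})$, define
\[
\calT_\theta F(z)=\E_z\bigl[|\bar Z_T|^\theta F(\bar Z_T/|\bar Z_T|)\bigr].
\]
This operator is norm continuous in $\theta$, and it is compact by Lemma \ref{le:harnack}(i). It is strongly positive by Lemma \ref{le:hit}(i) and the support theorem for Brownian motion. By the Krein--Rutman theorem, it has a simple dominant eigenvalue $\chi(\theta)$ with a positive eigenfunction. The eigenvalue and its eigenprojection are continuous in $\theta$, and $\chi(0)=1$.

Take $v>0$ with $v^\top R_{KK}>0$, and put $F(z)=v\cdot z$. Then $\calT_1F=F+v^\top R_{KK}\E L_T$. This is strictly greater than $F$ on $\mathbb{S}$, since otherwise $\bar Z$ would be a Brownian motion that almost surely stays in the orthant up to time $T$. Hence $\chi(1)>1$. Let $\alpha$ be the largest root of $\chi(\theta)=1$ in $[0,1]$. Then $\alpha<1$, and $\chi>1$ on $(\alpha,1]$.

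Extend the eigenfunction of $\calT_\alpha$ to the spheres $2^k\mathbb{S}$, $k\in\mathbb{Z}$, by homogeneity of degree $\alpha$, and extend it harmonically between them. By scaling and the strong Markov property, the resulting function $h$ is harmonic in every annulus $\{2^{k-1}<|z|<2^{k+1}\}$. It is therefore harmonic in $\mathbb{R}_+^K\setminus\{0\}$.

For $\theta>\alpha$ close to $\alpha$, the operator $\calT_\theta-I$ is invertible. On $\mathbb{S}$, put
\[
g=(\calT_\theta-I)^{-1}F_\theta,\qquad F_\theta(z)=\E_z\int_0^T|\bar Z_t|^{\theta-2}dt .
\]
As $\theta\downarrow\alpha$, the function $(\chi(\theta)-1)g$ converges uniformly to the projection of $F_\alpha$ on the leading eigenfunction, which is positive. So $\min_{\mathbb{S}}g\to\infty$. Extend $g$ to the spheres by homogeneity of degree $\theta$, and between them as a solution with source $-|z|^{\theta-2}$. As before, $g$ is a solution in $\mathbb{R}_+^K\setminus\{0\}$. The potential of the source in $\{1<|z|<2\}$ stays bounded as $\theta\downarrow\alpha$. Hence $g$ is comparable with $|z|^\theta$ when $\theta$ is close to $\alpha$.
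\end{proof}

\begin{proposition} \label{pr:liouville}
For every $\gamma\in(\alpha,1)$ sufficiently close to $\alpha$, each harmonic function $v$ on $E^K$ satisfies the following.
\begin{itemize}
\item[(i)] If $|v|\le C(1+|z|)^\gamma$, then $v$ is constant.
\item[(ii)] If $R$ is an M-matrix and $|v|\le C(1+|z|)^{1+\gamma}$, then $v$ is affine, and its gradient is orthogonal to $R_i$ for all $i\in K$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w$ be a tangential vector, that is, $w_i=0$ for $i\in K$. The difference $v(\cdot+w)-v$ is harmonic. By Lemma \ref{le:harnack}(i), its growth exponent is smaller than that of $v$ by $\gamma_0$. So some iterated difference tends to zero at infinity, and it vanishes by the maximum principle. Hence $n\mapsto v(z+nw)$ is a polynomial.

(i) This polynomial is constant, so $v$ is a harmonic function of $\bar Z$. If $\alpha=0$, take $\gamma<\gamma_0$ and use Lemma \ref{le:harnack}(i). Suppose that $\alpha>0$, and normalize $v(0)=0$. Let $M(t)$ and $m(t)$ be the maximum and minimum of $v/h$ on $t\mathbb{S}$. Since $v$ and $h$ tend to zero at the origin, the maximum principle gives $m(t)h\le v\le M(t)h$ on $B(0,t)$. Apply the Harnack inequality on $t\mathbb{S}$ to $M(2t)h-v$ and $v-m(2t)h$. This gives
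\[
M(t)-m(t)\le(1-c)\bigl(M(2t)-m(2t)\bigr),
\]
where $c$ does not depend on $v$ or $\gamma$. On the other hand, $M(t)-m(t)\le Ct^{\gamma-\alpha}$ for $t\ge1$. If $2^{\gamma-\alpha}(1-c)<1$, it follows that $v$ is a multiple of $h$. The multiple is zero, because $\E_0v(\bar Z_{T_{B(0,1)}})=v(0)=0$.

(ii) Now the polynomial has degree at most one, so $v$ is affine in the tangential variables. Each tangential slope is a harmonic function of the $K$-coordinates with growth exponent $\gamma$. It is constant by (i). Since $R_{KK}$ is invertible, there is a linear function with these slopes whose gradient is orthogonal to $R_i$ for $i\in K$. After subtracting it, we may assume that $v$ is a harmonic function of $\bar Z$. We must show that it is constant.

Let $\bar Z$ and $\bar Z'$ start at $z\le z'$ and be driven by the same Brownian motion. This is possible because $R_{KK}$ is an M-matrix. By the comparison theorem of \cite[Theorem 6]{Kella96}, $\Delta=\bar Z'-\bar Z\ge0$ and $L-L'$ is nondecreasing. So $R_{KK}^{-1}\Delta$ is nonnegative and nonincreasing. Choose $\beta>0$ in $\mathbb{R}^K$ with $R_{KK}\beta>0$, and put $\|\Delta\|=\max_i|(R_{KK}^{-1}\Delta)_i|/\beta_i$. This norm is nonincreasing in time. When $\bar Z'_i=0$ we have $\Delta_i=0$, and therefore
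\[
R_{ii}(R_{KK}^{-1}\Delta)_i\le\|\Delta\|\sum_{k\in K\setminus\{i\}}|R_{ik}|\beta_k\le\vartheta R_{ii}\beta_i\|\Delta\|
\]
for a constant $\vartheta<1$. Thus $\|\Delta\|$ has decreased by the factor $\vartheta$ once $\bar Z'$ has visited every facet. It is zero once $\bar Z'$ has visited the origin.

We first show that
\begin{equation}
|v(z')-v(z)|\le Ct^\gamma\|z'-z\|\quad\mbox{for }0\le z\le z',\ |z'|\le t,\ t\ge1. \label{eq:lipschitz}
\end{equation}
For $\eta>0$, let $\Lambda_\eta(t)$ be the supremum of $|v(z')-v(z)|/(\|z'-z\|+\eta)$ over these pairs. Then $\Lambda_\eta(t)=O(t^2)$. Stop the coupled pair when $\min_i\bar Z'_i\ge\delta t$ or $|\bar Z'|=2t$. Apply Lemma \ref{le:hit}(i) in many successive small balls. It shows that, for a small constant $\delta$, the first alternative occurs with probability at least $\frac78$. In that case $|v(\bar Z')-v(\bar Z)|\le Ct^\gamma\|\Delta\|$, by the interior gradient estimate if $|\Delta|\le\delta t/2$ and by the growth bound otherwise. Hence $\Lambda_\eta(t)\le Ct^\gamma+\frac18\Lambda_\eta(2t)$. Iterating and letting $\eta\to0$ gives \eqref{eq:lipschitz}.

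Now let $z=0$ and $z'\ne0$. Let $T_k$ be the first time at which $|\bar Z'|=2^k|z'|$. Between $T_k$ and $T_{k+1}$, with conditional probability at least $c$, the process $\bar Z'$ visits every facet and avoids the origin. This follows from Lemma \ref{le:hit}(i), the support theorem and scaling. Until the origin is hit, $h(\bar Z')$ is a nonnegative local martingale, and $h$ is comparable with $|z|^\alpha$. Therefore, with a constant $c'>0$ that does not depend on $\gamma$,
\[
\E\bigl[\|\Delta_{T_{k+1}}\|\,h(\bar Z'_{T_{k+1}})\bigr]\le(1-c')\,\E\bigl[\|\Delta_{T_k}\|\,h(\bar Z'_{T_k})\bigr].
\]
By optional stopping and \eqref{eq:lipschitz}, for large $k$,
\[
|v(z')-v(0)|\le C2^{\gamma k}\,\E\|\Delta_{T_k}\|\le C\bigl(2^{\gamma-\alpha}(1-c')\bigr)^k .
\]
This tends to zero if $\gamma$ is close to $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:face}]
Choose $\gamma$ by Proposition \ref{pr:liouville}, and then $\theta\in(\alpha,\gamma)$ by Proposition \ref{pr:cone}. This gives (i).

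For (ii), let $\calP$ be the space of constants and $\bar\gamma=\gamma$. For (iii), let $\calP$ be the space of affine functions whose gradient is orthogonal to $R_i$ for all $i\in K$, and let $\bar\gamma=1+\gamma$. By It\^o's formula, each $q\in\calP$ is a solution with a constant source of size at most $C|\nabla q|$.

By translation and scaling, we may take $\bar z=0$ and $r=1$, with a drift of norm at most $|\mu|$. Let $\omega(t)$ be the distance from $u$ to $\calP$ in the supremum norm on $B(0,t)$, and let it be attained at $q_t$. Suppose that $\Theta\ge1$ and $\omega(t)\le\Theta t^{\bar\gamma}$ for $t_0\le t\le1$. Then $|q_t-q_{t'}|\le C\Theta t^{\bar\gamma}$ on $B(0,t)$ for $t_0\le t\le t'\le2t\wedge1$. Summing over dyadic scales, and using $\bar\gamma>1$ in the affine case, we obtain
\begin{equation}
|\nabla q_{t_0}|\le C\Theta,\qquad\sup_{B(0,t)}|u-q_{t_0}|\le C\Theta t^{\bar\gamma}\quad(t_0\le t\le1). \label{eq:campanato}
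\end{equation}
It is thus enough to prove that $\omega(t)\le Ct^{\bar\gamma}$ for all $t\le1$, uniformly in $u$. The lemma then follows from \eqref{eq:campanato} by letting $t_0\to0$ along a subsequence.

Suppose that there is no such bound. Then there are solutions $u_n$, with distances $\omega_n$, and radii $t_n$ such that
\[
\Theta_n:=t_n^{-\bar\gamma}\omega_n(t_n)\to\infty,\qquad\omega_n(t)\le2\Theta_nt^{\bar\gamma}\quad(t_n\le t\le1).
\]
Necessarily $t_n\to0$. Let $q^{(n)}$ be the best approximation to $u_n$ on $B(0,t_n)$, and put $v_n(z)=(u_n-q^{(n)})(t_nz)/\omega_n(t_n)$. By \eqref{eq:campanato}, $|v_n|\le C(1+|z|)^{\bar\gamma}$ on $B(0,1/t_n)$. Moreover, $v_n$ is a solution for a drift of size $O(t_n)$, with a source of size $O(t_n^{2-\bar\gamma})$.

By Lemma \ref{le:harnack}(i), a subsequence converges locally uniformly to a function $v$ on $E^K$. By Lemma \ref{le:hit}(iii), $v$ is harmonic for zero drift. It has growth exponent $\bar\gamma$, and its distance from $\calP$ on $B(0,1)$ is one. This contradicts Proposition \ref{pr:liouville}.
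\end{proof}

\end{document}
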